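\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\newcommand{\ct}[2]{\bigl\langle #1,\,#2\bigr\rangle}

\begin{document}

\title[Extended deformed $W$-algebras via columns]
{Extended deformed $W$-algebras via semi-infinite columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the relations found by Feigin, Jimbo, and Mukhin in the extended deformed $W$-algebras of types $\gl(2n|1)$ and $\osp(2|2n)$. It is based on writing the additional currents as sums over semi-infinite columns.
\end{abstract}

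\maketitle

\section{Introduction}

A deformed $W$-algebra is generated by sums of vertex operators commuting with screening operators, \cite{AKOS, FF, FR}. If the Dynkin diagram has fermionic nodes, there are also such sums with non-zero momentum. For $\gl(2n|1)$ and $\osp(2|2n)$, Feigin, Jimbo, and Mukhin \cite{FJM1} constructed two of them, $E(z)$ and $F(z)$, with $2^n$ terms each. In type $\gl$ this gives a deformed counterpart of the algebras of \cite{FS}.

The main result of \cite{FJM1} (Theorems 3.4, 3.6, 3.8, 3.10, 3.11 there) consists of the quadratic relations $EE$ and $FF$, the commutators of $E$ and $F$ with the first $W$-current $T$, and, for $\gl(2n|1)$, the commutator $[E,F]$. In each case one has to see why a large number of poles cancel or combine into known currents. We deduce all of this from one observation.

Take the example of $\gl(4|1)$. The terms of $T$ are five ``boxes'' $M_2,M_1,M_0,M_{\bar1},M_{\bar2}$. The $qq$-character underlying $E(w)$ can be written as
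$$
M_2(qsw)M_1(q^{-1}sw)\,\Phi_2+M_2(qsw)\,\Phi_1+M_1(qsw)\,\Phi_1+\Phi_0,
$$
where the monomials $\Phi_p$ satisfy $\Phi_{p-1}=M_0(q^{3-2p}sw)\Phi_p$. Thus $\Phi_p$ behaves as an infinite tail of boxes $M_0$, and the four terms are the semi-infinite columns
$$
(2,1,0,0,\dots),\qquad (2,0,0,0,\dots),\qquad (1,0,0,0,\dots),\qquad (0,0,0,0,\dots).
$$
The same is true for all $n$, and the terms of $F$ are columns growing in the opposite direction, see Lemma \ref{column lem}.

Each relation now corresponds to an operation on columns. Removing the first box produces a Macdonald operator in two variables, and this gives the quadratic relations, Theorem \ref{EE thm}. Joining two opposite columns cancels their tails and leaves a finite column, and this gives $[E,F]$, Theorem \ref{EF thm}. Inserting a box produces a telescoping sum, and this gives $[T,E]$ and $[T,F]$, Theorem \ref{TE thm}.

\medskip

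Let us compare this with the original proof. In \cite{FJM1} the monomials in a residue are matched with those of the expected current, and the coefficients are then recovered, up to a scalar, from the uniqueness of a sum commuting with the screening operators. The unwanted poles are removed by inductions on the rank, for which the free fields of different ranks have to be compared. We need neither the commutativity with screening operators, nor the uniqueness, nor a change of rank. The types $\gl$ and $\osp$ are treated together, and the residues come with their constants. This also corrects three misprints in the statements, see Remark \ref{misprint rem}.

Several ingredients are not new. Finite columns come from the quantum Miura transformation, \cite{AKOS, FF, HMNW}, and Lemma \ref{column lem} is a difference analog of the factorized form of the currents in \cite{FS}. Formula \eqref{h}, the labeling of its poles by tableaux, and the $+$ case of Lemma \ref{cont lem} go back to \cite{FJM1}; we prove them again. Our proof of Theorem \ref{EE thm} keeps the inductive pattern of \cite{FJM1} and of the earlier work \cite{H}, which uses another Dynkin diagram.

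There are two later approaches to the algebras of type $\gl$. In \cite{FJM2} they are recovered from an extension of two quantum toroidal $\gl_1$ algebras, by means of intertwiners, fused currents and a coproduct. In \cite{BBF} the realizations for different Dynkin diagrams are connected by cluster mutations. We use none of these tools. The commutator $[E,F]$ for $\osp(2|2n)$, whose form is only predicted in \cite{FJM1}, is not considered here.

\medskip

The text has two parts. In Section \ref{qq sec} we introduce the monomials and rewrite them as columns. In Section \ref{W sec} we define the currents and prove the relations.

\section{The $qq$-characters as columns}\label{qq sec}

Sections \ref{box sec} and \ref{case sec} restate the definitions of \cite{FJM1} in a notation common to both types.

\subsection{Roots and boxes}\label{box sec}
Fix $n\ge1$ and multiplicatively independent non-zero complex numbers $q,s$, denoted by $s_2,s_1$ in \cite{FJM1}. Put
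$$
s_3=(qs)^{-1},\qquad t=q^2s^2 .
$$
For $\gl(2n|1)$ the colors are $1,\dots,n,\bar1,\dots,\bar n$, the bar involution exchanges $i$ and $\bar i$, and we set $\epsilon=1$. For $\osp(2|2n)$ the colors are $1,\dots,n,\bar1$, the bar involution exchanges only $1$ and $\bar1$, and we set $\epsilon=2$. The colors $1,\bar1$ are fermionic and the others are bosonic.

We work with Laurent monomials in commuting variables $Y_i(z)$, where $i$ is a color. Let
\begin{equation}\label{phi}
\phi_0(z)=\frac{Y_1(z)}{Y_{\bar1}(s^\epsilon z)},\qquad
\phi_1(z)=\frac{Y_1(s^2z)}{Y_{\bar1}(s^{2-\epsilon}z)}=\frac1{\bar\phi_0(s^{2-\epsilon}z)} .
\end{equation}
Set $Z_1(sz)=\phi_0(z)/\phi_1(z)$, $Z_i=Y_i$ for $2\le i\le n$, and $Z_{n+1}=1$. In both types the roots are
$$
A_1(qsz)=\frac{\phi_0(z)}{\phi_1(q^2z)Z_2(qsz)},\qquad
A_i(z)=\frac{Z_i(qz)Z_i(q^{-1}z)}{Z_{i-1}(z)Z_{i+1}(z)}\quad(2\le i\le n),
$$
and their images under the bar involution. We define two families of \emph{boxes}:
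\begin{align*}
N_i^+(z)&=\frac{Z_i(q^{-i}z)}{Z_{i+1}(q^{1-i}z)}, &
N_i^-(z)&=\frac{Z_{i+1}(q^{i-1}z)}{Z_i(q^iz)}\qquad(1\le i\le n),\\
N_0^+(qsz)&=\frac{\phi_1(q^2z)}{\phi_1(z)}, &
N_0^-(qsz)&=\frac{\phi_0(z)}{\phi_0(q^2z)} .
\end{align*}
The formulas for the roots say that
\begin{equation}\label{NA}
N^\pm_{i-1}(z)=N^\pm_i(z)\,A_i(q^{\pm(1-i)}z)^{\mp1}\qquad(1\le i\le n).
\end{equation}

\subsection{The cases of $\gl(2n|1)$ and $\osp(2|2n)$}\label{case sec}
For $\gl(2n|1)$, the $qq$-character of the vector representation consists of the monomials
\begin{equation}\label{M gl}
M_i(z)=N_i^+(q^nz),\qquad M_0(z)=N_0^+(q^nz)=\bar N_0^-(q^nsz),\qquad M_{\bar i}(z)=\bar N_i^-(q^nsz),
\end{equation}
where $1\le i\le n$. The two expressions for $M_0$ agree by \eqref{phi}. For $\osp(2|2n)$, it consists of
\begin{equation}\label{M osp}
M_i(z)=N_i^+(q^nz),\qquad M_{\bar i}(z)=N_i^-(q^nz)\qquad(0\le i\le n).
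\end{equation}
In this case the bar involution exchanges $M_0$ with $M_{\bar0}$ and fixes the other monomials.

For $\nu\in\{0,1\}^n$ put $k_i=\nu_i+\dots+\nu_n$, $k_{n+1}=0$, and $|\nu|=k_1$. In both types, the additional $qq$-characters $\xi$ and $\eta$ consist of the monomials
\begin{equation}\label{xi}
\xi_\nu(z)=\phi_{\nu_1}(q^{2k_1}z)\prod_{i=2}^nY_i(q^{2k_i+i-1}sz)^{\nu_{i-1}-\nu_i},\qquad
\eta_\nu(z)=\bar\xi_\nu(z).
\end{equation}
This is the recursive definition of \cite{FJM1} written out: adding the index $\nu_n$ multiplies $z$ by $q^{2\nu_n}$ and appends the factor with $i=n$. For the zero vector $\mathbf 0$ we have $\xi_{\mathbf 0}=\phi_0$.

\subsection{The columns}
For $p\in\Z$ and $\nu\in\{0,1\}^n$ let
\begin{align*}
x_p^+&=q^{2n+1-2p}sw, & \Phi_p^+&=\phi_1(q^{2n-2p}w), & I_\nu^+&=\{i\mid\nu_i=0\},\\
x_p^-&=q^{2p-1}sw, & \Phi_p^-&=\phi_0(q^{2p}w), & I_\nu^-&=\{i\mid\nu_i=1\}.
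\end{align*}
When a sign is fixed, we drop it from the notation. The substitution $w\mapsto q^{\pm2}w$ lowers the index of $x_p$ and of $\Phi_p$ by one. By the definition of $N_0$,
\begin{equation}\label{tail}
\Phi_{p-1}=N_0(x_p)\,\Phi_p .
\end{equation}

\begin{lem}\label{column lem}
Fix a sign and let $I_\nu=\{i_1>\dots>i_r\}$. Then
\begin{equation}\label{column}
\xi_\nu(w)=N_{i_1}(x_1)N_{i_2}(x_2)\cdots N_{i_r}(x_r)\,\Phi_r .
\end{equation}
\end{lem}
\begin{proof}
Put $y_i=Z_i(q^{2k_i+i-1}sw)$. Then $y_1=\phi_0(q^{2k_1}w)/\phi_1(q^{2k_1}w)$ and $y_{n+1}=1$, so \eqref{xi} reads
$$
\xi_\nu(w)=\phi_1(q^{2k_1}w)\prod_{\nu_i=0}\frac{y_i}{y_{i+1}}
=\phi_0(q^{2k_1}w)\prod_{\nu_i=1}\frac{y_{i+1}}{y_i}.
$$
If $i$ is the $p$-th element of $I^+_\nu$, then $k_i=k_{i+1}=n+1-i-p$ and $y_i/y_{i+1}=N_i^+(x_p^+)$. If $i$ is the $p$-th element of $I^-_\nu$, then $k_i=k_{i+1}+1=p$ and $y_{i+1}/y_i=N_i^-(x_p^-)$.
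\end{proof}

Take the sign $-$, divide \eqref{column} by $\phi_0(w)=N_0(x_1)\cdots N_0(x_r)\Phi_r$, and use \eqref{NA}. We obtain
\begin{equation}\label{xi roots}
\xi_\nu(w)=\phi_0(w)\prod_{i=1}^n\prod_{l=0}^{k_i-1}A_i(q^{2l+i}sw)^{-1}.
\end{equation}

\section{Relations in the extended deformed $W$-algebras}\label{W sec}

\subsection{Free fields}
From now on the $Y_i(z)$ are the vertex operators of \cite[Section 3.1]{FJM1}, and monomials are normally ordered products. The contraction of two vertex operators is defined by
$$
U(z)V(w)=\ct{U(z)}{V(w)}\,\no{U(z)V(w)} .
$$
It is multiplicative in each argument. Introduce
$$
\theta(x)=\frac{1-tx}{1-x},\qquad
\omega(x)=\frac{(1-qs^2x)(1-q^{-1}s^{-2}x)}{(1-qx)(1-q^{-1}x)},\qquad
a=\frac{(s-s^{-1})(s_3-s_3^{-1})}{q-q^{-1}} .
$$
These satisfy
\begin{gather}
\theta(x)\theta(y)=t\qquad\text{if}\quad txy=1,\label{theta}\\
\omega(x)=\omega(x^{-1})=\frac{\theta(q^{-1}x)}{\theta(q^{-1}s^{-2}x)}=1+\frac a{1-qx}-\frac a{1-q^{-1}x}.\label{omega}
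\end{gather}

By construction, $A_i(z)=\no{S_i(s_3^{-1}z)/S_i(s_3z)}$, where $S_i$ is the screening current. The contraction $\ct{S_i(z)}{Y_j(w)}$ is $1$ for $j\ne i$. For $j=i$ it is $1/(z-w)$ if $i$ is fermionic and $(z-sw)/(z-s^{-1}w)$ if $i$ is bosonic. Reversing the order changes only the sign of the fermionic one. Therefore
\begin{equation}\label{rules}
\begin{aligned}
\ct{A_i(z)^{-1}}{Y_j(w)}&=1 &&(i\ne j),\\
\ct{A_i(qsz)^{-1}}{Y_i(w)}&=\theta(z/w) &&(i=1,\bar1),\\
\ct{A_i(z)^{-1}}{Z_j(w)}&=\omega(z/w)^{\delta_{ij}} &&(1\le i,j\le n),
\end{aligned}
\end{equation}
and the barred rules hold as well. Moreover, \emph{the contraction of a root with any monomial is the same rational function in either order}. The relations will follow from these rules alone.

For a rational function $g$ of $w/z$, let $[g]$ be its expansion in $w/z$ minus its expansion in $z/w$. If two vertex operators have contraction $g$ in both orders, then their commutator is $[g]$ times their normally ordered product. With $\delta(z)=\sum_{l\in\Z}z^l$ and $x$ a multiple of $w$, we have
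$$
\Bigl[\frac1{1-x/z}\Bigr]=\delta(x/z)=-\Bigl[\frac1{1-z/x}\Bigr].
$$

Under normal ordering the oscillators commute. So a sum of products $\no{U(z)V(w)}$ with rational coefficients is a formal series in the oscillators, whose coefficients are functions of $z,w$. We call the sum \emph{regular} if these functions are Laurent polynomials, up to the common powers of $z$ and $w$ coming from the zero modes. The matrix elements then have the same property.

\subsection{The currents}
We recall the currents of \cite{FJM1}. Put $u_i=u_{\bar i}^{-1}=q^{2i-1}s$ for $1\le i\le n$, and
\begin{equation}\label{c}
c_\nu=q^{n(n-1)/2}\prod_{\nu_i=1}(-s_3u_i)^{-1},\qquad
\gamma_r=\prod_{j=1}^r\frac{q^{1-j}s-q^{j-1}s^{-1}}{q^j-q^{-j}},\qquad u_0=u_{\bar0}=\gamma_1 .
\end{equation}
The bosonized $qq$-characters are
$$
V_\xi(z)=\sum_\nu c_\nu\xi_\nu(z),\qquad V_\eta(z)=\sum_\nu c_\nu\eta_\nu(z),\qquad V_1(z)=\sum_iu_iM_i(z),
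$$
where the last sum is over all the monomials \eqref{M gl} or \eqref{M osp}.

For $\gl(2n|1)$, order the letters by $n\prec\dots\prec1\prec0\prec\bar1\prec\dots\prec\bar n$. A \emph{column of height $k$} is a sequence $i_1\preceq\dots\preceq i_k$ in which only $0$ may be repeated. Let $r$ be the number of zeros in it. Summing over such columns, we set
\begin{equation}\label{Vk}
V_k(z)=\sum\gamma_r\prod_{i_p\ne0}u_{i_p}\ \no{\prod_{p=1}^kM_{i_p}(q^{k+1-2p}z)},\qquad V_0(z)=1 .
\end{equation}
Let $\bar V_k(z)$ be the image of $V_k(z)$ under the bar involution.

Finally, let $\Lambda',\bar\Lambda',W'$ be vertex operators in auxiliary bosons which commute with the bosons of the $Y_i$. They are chosen so that $\Lambda=\no{\Lambda'\phi_0}$, $\bar\Lambda=\no{\bar\Lambda'\bar\phi_0}$ and $W=\no{W'M_n}$ satisfy
\begin{equation}\label{LL}
\ct{\Lambda(z)}{\Lambda(w)}=\frac{z-w}{z-s_3^2w},\qquad
\ct{\bar\Lambda(z)}{\bar\Lambda(w)}=\frac{z-w}{z-s_3^{-2}w},
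\end{equation}
and so that any two distinct operators among $\Lambda,\bar\Lambda,W$ have contraction $1$ in both orders. Then
$$
E(z)=\no{\Lambda'(z)V_\xi(z)},\qquad F(z)=\no{\bar\Lambda'(z)V_\eta(z)},\qquad T(z)=\no{W'(z)V_1(z)} .
$$
By \eqref{NA} and \eqref{xi roots}, the terms of $E,F,T$ are obtained from $\Lambda,\bar\Lambda,W$ by multiplying by inverse roots. Hence terms of two distinct currents have the same rational contraction in both orders.

\subsection{A box and a column}

\begin{lem}\label{cont lem}
Fix a sign. For $0\le i\le n$ we have $\ct{N_i(z)}{\xi_\nu(w)}=f(z,w)\,g^\pm_{i,\nu}(z,w)$, where $f$ does not depend on $i,\nu$, and
$$
g^\pm_{i,\nu}(z,w)=\begin{cases}
1 & (i\in I_\nu),\\
\omega(q^{\mp1}x_p/z) & (i\notin I_\nu,\ i\ne0),\\
(t^{\pm1}z-x_p)/(z-x_p) & (i=0).
\end{cases}
$$
Here $p$ is the number of elements of $I_\nu$ greater than $i$.
\end{lem}
\begin{proof}
The roots $A_2,\dots,A_n$ have trivial contraction with $\phi_0$. So $f_0^\pm=\ct{N^\pm_i(z)}{\phi_0(w)}$ is the same for all $i\ge1$. Put $\omega_l=\omega(q^{2l}sw/z)$. By \eqref{xi roots} and \eqref{rules}, for $i\ge1$ we have
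\begin{align*}
\ct{N_i^+(z)}{\xi_\nu(w)}&=f_0^+\prod_{l=0}^{k_i-1}\omega_{l+i}\prod_{l=0}^{k_{i+1}-1}\omega_{l+i}^{-1}
=f_0^+\,\omega_{k_{i+1}+i}^{\nu_i},\\
\ct{N_i^-(z)}{\xi_\nu(w)}&=f_0^-\prod_{l=0}^{k_{i+1}-1}\omega_{l+1}\prod_{l=0}^{k_i-1}\omega_l^{-1}
=f_0^-\omega_0^{-1}\,\omega_{k_{i+1}}^{1-\nu_i}.
\end{align*}
This is the claim, since $p=n-i-k_{i+1}$ for the sign $+$ and $p=k_{i+1}$ for the sign $-$.

For $i=0$ we use $N_0=N_1A_1^{\mp1}$. The only variable of color $1$ in $\xi_\nu(w)$ is $Y_1(q^{2k_1}s^{2\nu_1}w)$. Put $y=z/(q^{2k_1}sw)$. By \eqref{omega}, for both values of $\nu_1$,
\begin{align*}
g^+_{0,\nu}&=\omega(y)^{\nu_1}\,\theta(q^{-1}s^{-2\nu_1}y)=\theta(q^{-1}y)=\theta(z/x_p^+),\\
g^-_{0,\nu}&=\omega(y)^{1-\nu_1}\,\theta(q^{-1}s^{-2\nu_1}y)^{-1}=\theta(q^{-1}s^{-2}y)^{-1}=\theta(t^{-1}z/x_p^-)^{-1}.
\end{align*}
These are the stated functions.
\end{proof}

In particular,
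\begin{equation}\label{g00}
g^-_{0,\mathbf 0}(qsz,w)=\theta(s^{-2}z/w)^{-1}.
\end{equation}

\subsection{The quadratic relations}

\begin{thm}\label{EE thm}
For $\gl(2n|1)$ and $\osp(2|2n)$, the products $(z-s_3^2w)E(z)E(w)$ and $(z-s_3^{-2}w)F(z)F(w)$ are regular, and
\begin{align*}
(z-s_3^2w)E(z)E(w)+(w-s_3^2z)E(w)E(z)&=0,\\
(z-s_3^{-2}w)F(z)F(w)+(w-s_3^{-2}z)F(w)F(z)&=0 .
\end{align*}
\end{thm}
\begin{proof}
Let $\rho_{\mu\nu}(z,w)=\ct{\xi_\mu(z)}{\xi_\nu(w)}/\ct{\phi_0(z)}{\phi_0(w)}$. By \eqref{xi roots} it is a product of contractions with roots. So it is rational, and $\rho_{\mu\nu}(z,w)=\rho_{\nu\mu}(w,z)$. Hence the sum
$$
P_i(z,w)=\sum c_\mu c_\nu\,\rho_{\mu\nu}(z,w)\,\no{\xi_\mu(z)\xi_\nu(w)}
$$
over all $\mu,\nu$ supported in $\{1,\dots,i\}$ is symmetric in $z,w$. By \eqref{LL},
$$
(z-s_3^2w)E(z)E(w)=(z-w)\,\no{\Lambda'(z)\Lambda'(w)P_n(z,w)},
$$
and $(z-s_3^{-2}w)F(z)F(w)$ is given by the barred expression. It remains to show that $P_n$ is regular.

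Let $\mu,\nu$ be supported in $\{1,\dots,i\}$, and let a prime mean that the $i$-th entry is replaced by $0$. Suppose that $\mu_i=1$. Removing the first box of a column, we get
$$
\xi_\mu(z)=\no{N_i^-(qsz)\,\xi_{\mu'}(q^2z)},\qquad \phi_0(z)=\no{N_0^-(qsz)\,\phi_0(q^2z)} .
$$
By Lemma \ref{cont lem}, \eqref{g00} and \eqref{omega},
$$
\frac{\rho_{\mu\nu}(z,w)}{\rho_{\mu'\nu}(q^2z,w)}
=\frac{g^-_{i,\nu}(qsz,w)}{g^-_{0,\mathbf 0}(qsz,w)}
=\omega(qz/w)^{1-\nu_i}\,\theta(s^{-2}z/w)=\theta(s^{-2\nu_i}z/w).
$$
If also $\nu_i=1$, we remove that box next, and the total factor is $\theta(s^{-2}z/w)\theta(q^{-2}w/z)=t$. Put $b(z)=-q^{2-2i}N_i^-(qsz)$ and let $D_z$ be the shift $z\mapsto q^2z$. We have shown that
\begin{equation}\label{Mac}
P_i=\no{\Bigl(1+\frac{tz-w}{z-w}\,b(z)D_z+\frac{tw-z}{w-z}\,b(w)D_w+t\,b(z)b(w)D_zD_w\Bigr)P_{i-1}} .
\end{equation}
Clearly $P_0$ is regular. If $P_{i-1}$ is regular, then $(z-w)P_i$ is regular and skew-symmetric, hence divisible by $z-w$. So $P_i$ is regular.
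\end{proof}

For constant $b$, the operator in \eqref{Mac} is Macdonald's operator $D_2(b;q^2,t)$, and the last step is the usual reason why it preserves symmetric polynomials, \cite[Section VI.3]{M}. The simple poles allowed by the theorem do occur. Indeed, the $\rho_{\mu\nu}$ are finite for $z/w\notin q^{2\Z}$, and the term $\mu=\nu=\mathbf 0$ cannot cancel because the roots are independent.

\subsection{The commutator of $E$ and $F$}
In this section the type is $\gl(2n|1)$. For $0\le k\le n-1$ set
\begin{align*}
T_k(z)&=\no{\Lambda'(q^{k-n}s^{-1}z)\bar\Lambda'(q^{n-k}z)V_k(z)},\\
\bar T_k(z)&=\no{\Lambda'(q^{n-k}z)\bar\Lambda'(q^{k-n}s^{-1}z)\bar V_k(z)},\\
a_{n,k}&=s_3^{n-1}\prod_{j=1}^{n-k}(q^{-j}s^{-1}-q^js)\Big/\prod_{j=1}^{n-k-1}(q^j-q^{-j}).
\end{align*}

\begin{thm}\label{EF thm}
For $\gl(2n|1)$,
$$
[E(z),F(w)]=s_3\sum_{k=0}^{n-1}a_{n,k}\Bigl(\delta(q^{2n-2k}sw/z)\,\bar T_k(q^{n-k}sw)-\delta(q^{2n-2k}sz/w)\,T_k(q^{n-k}sz)\Bigr).
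$$
\end{thm}
\begin{proof}
Let $h_{\mu\nu}$ be the contraction of $\no{\Lambda'(z)\xi_\mu(z)}$ with $\no{\bar\Lambda'(w)\eta_\nu(w)}$. Exchanging $E(z)$ with $F(w)$ applies the bar involution and reverses the sign of the commutator. So it is enough to show that the pairs with $d=|\mu|-|\nu|\ge0$ give the terms with $T_k$.

The only unbarred variable in $\eta_\nu(w)$ is $Y_1(q^{2|\nu|}sw)^{-1}$, and the only barred one in $\phi_0(z)$ is $Y_{\bar1}(sz)^{-1}$. By \eqref{xi roots} and \eqref{rules},
\begin{align}
h_{\mu\nu}&=\ct{\xi_\mu(z)/\phi_0(z)}{\eta_\nu(w)}\,\ct{\phi_0(z)}{\eta_\nu(w)/\bar\phi_0(w)}\notag\\
&=\prod_{l=-|\nu|}^{d-1}\theta\Bigl(\frac{q^{2l}z}{sw}\Bigr)^{-1}\ \prod_{l=0}^{|\nu|-1}\theta\Bigl(\frac{q^{2l}w}{sz}\Bigr)^{-1}
=t^{-|\nu|}\prod_{l=1}^d\frac{1-q^{2l-2}s^{-1}z/w}{1-q^{2l}sz/w}.\label{h}
\end{align}
In the last step the factors with $l<0$ were paired with the second product by \eqref{theta}. The poles are simple and lie at $w=q^{2m}sz$, $1\le m\le d$. Fix one of them and put
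$$
k=n-m,\qquad r=d-m,\qquad v=q^msz .
$$

We first find the monomial at this pole. Let $I^+_\mu=\{i_1>i_2>\cdots\}$, $I^-_\nu=\{j_1>j_2>\cdots\}$, and $\Psi_p=\phi_1(q^{2n-2p}z)$. By Lemma \ref{column lem}, \eqref{M gl} and \eqref{phi},
$$
\no{\xi_\mu(z)\eta_\nu(w)}
=\no{\prod_{p=1}^{n-|\mu|}M_{i_p}(q^{k+1-2p}v)\cdot\frac{\Psi_{n-|\mu|}}{\Psi_{k-|\nu|}}\cdot\prod_{p=1}^{|\nu|}M_{\bar j_p}(q^{2p-1-k}v)} .
$$
By \eqref{tail}, $\Psi_{p-1}/\Psi_p=M_0(q^{k+1-2p}v)$, so the two tails cancel down to $r$ boxes $M_0$. Thus we get the monomial of $V_k(v)$ labeled by the column
$$
(i_1,i_2,\dots,\underbrace{0,\dots,0}_{r},\dots,\bar j_2,\bar j_1).
$$
Each column of height $k$ comes from exactly one pair $\mu,\nu$, which is read off from its non-zero letters. The auxiliary factor $\no{\Lambda'(z)\bar\Lambda'(w)}$ is the one in $T_k(v)$.

Next we find the coefficient. By \eqref{h}, $\delta(q^{2m}sz/w)$ enters $[h_{\mu\nu}]$ with the factor
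$$
-t^{-|\nu|}\cdot\frac{\prod_{j=1}^m(1-q^{-2j}s^{-2})}{\prod_{j=1}^{m-1}(1-q^{-2j})}\cdot\prod_{j=1}^r\frac{1-q^{2j-2}s^{-2}}{1-q^{2j}}
=-s_3^{2|\nu|}\cdot(-s_3)^ms_3^{1-n}a_{n,k}\cdot(-s_3)^r\gamma_r .
$$
Since $q^{n(n-1)}=s_3^nu_1\cdots u_n$, formula \eqref{c} gives
$$
c_\mu c_\nu=s_3^n(-s_3)^{-|\mu|-|\nu|}\prod_pu_{i_p}\prod_pu_{\bar j_p}.
$$
As $2|\nu|+m+r=|\mu|+|\nu|$, the product of these two expressions is $-s_3a_{n,k}$ times the coefficient of the column in \eqref{Vk}.
\end{proof}

\subsection{The commutators with $T$}
Put $u_i^+=u_i$, $u_i^-=u_{\bar i}$, and
$$
\kappa_\pm=\mp s_3^{\mp1}a=u_0(t^{\pm1}-1).
$$

\begin{lem}\label{tele lem}
For either sign,
$$
\sum_{i=0}^n\sum_\nu u_i^\pm c_\nu\,[g^\pm_{i,\nu}(z,w)]\,\no{N_i(z)\xi_\nu(w)}=\kappa_\pm\,\delta(x_0/z)\,V_\xi(q^{\pm2}w).
$$
\end{lem}
\begin{proof}
We use the set $I=I_\nu$ as a label in place of $\nu$, and write $\delta_p=\delta(x_p/z)$. Only the pairs $(i,I)$ with $i\notin I$ contribute. Collect those for which the non-zero elements of $I\cup\{i\}$ form a given set $J=\{j_1>\dots>j_r\}$. With $j_{r+1}=0$, these are the pairs
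$$
i=j_{p+1},\qquad I=J\setminus\{i\}\qquad(0\le p\le r).
$$
By Lemma \ref{cont lem}, \eqref{omega} and \eqref{c},
$$
u_i^\pm c_I\,[g^\pm_{i,I}]=\begin{cases}
\pm a\,u_i^\pm c_I\,(\delta_p-\delta_{p+1})=\kappa_\pm c_J\,(\delta_p-\delta_{p+1}) & (p<r),\\
u_0c_J\,(t^{\pm1}-1)\,\delta_r=\kappa_\pm c_J\,\delta_r & (p=r).
\end{cases}
$$
Let
$$
G_p=\no{\prod_{l=1}^pN_{j_l}(x_l)\prod_{l=p+1}^{r+1}N_{j_l}(x_{l-1})\ \Phi_r} .
$$
By \eqref{column} and \eqref{tail}, $\no{N_i(z)\xi_I(w)}$ equals $G_p$ at $z=x_p$, and for $p<r$ it equals $G_{p+1}$ at $z=x_{p+1}$. So the contribution of $J$ is
$$
\kappa_\pm c_J\Bigl(\sum_{p=0}^{r-1}(\delta_pG_p-\delta_{p+1}G_{p+1})+\delta_rG_r\Bigr)=\kappa_\pm c_J\,\delta_0G_0 .
$$
Finally, $G_0=\no{N_{j_1}(x_0)\cdots N_{j_r}(x_{r-1})\Phi_{r-1}}=\xi_J(q^{\pm2}w)$.
\end{proof}

Define the shifted currents
$$
E^\pm(z,w)=\no{W'(z)\frac{\Lambda'(w)}{\Lambda'(q^{\pm2}w)}E(q^{\pm2}w)},\qquad
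F^\pm(z,w)=\no{W'(z)\frac{\bar\Lambda'(w)}{\bar\Lambda'(q^{\pm2}w)}F(q^{\pm2}w)} .
$$

\begin{thm}\label{TE thm}
For $\gl(2n|1)$,
\begin{align*}
[T(z),E(w)]&=-s_3^{-1}a\,\delta(q^{n+1}sw/z)\,E^+(z,w),\\
[T(z),F(w)]&=s_3a\,\delta(q^{-n-1}w/z)\,F^-(z,w).
\end{align*}
For $\osp(2|2n)$ and $X=E,F$,
$$
[T(z),X(w)]=-s_3^{-1}a\,\delta(q^{n+1}sw/z)\,X^+(z,w)+s_3a\,\delta(q^{-n-1}sw/z)\,X^-(z,w).
$$
\end{thm}
\begin{proof}
In view of \eqref{M gl} and \eqref{M osp}, each term on the right is produced by one family of boxes through Lemma \ref{tele lem}, provided the contractions are exactly the functions $g^\pm_{i,\nu}$. By Lemma \ref{cont lem} this holds up to a common factor, so we need to check only one contraction for each family. Write $\hat M_i=\no{W'M_i}$. By \eqref{NA}, the operators $\hat M_n=W,\hat M_{n-1},\dots,\hat M_1$ have trivial contractions with $\Lambda$ and $\bar\Lambda$.

In both types, $\ct{\hat M_n(z)}{\Lambda(w)}=1=g^+_{n,\mathbf 0}$. Hence $M_n,\dots,M_0$ give the term with $E^+$.

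For $\osp(2|2n)$, we have $M_{\bar0}(z)=\no{M_1(z)A_{\bar1}(q^nz)^{-1}}$. By \eqref{rules} and \eqref{g00},
$$
\ct{\hat M_{\bar0}(z)}{\Lambda(w)}=\theta(q^{n-1}s^{-3}z/w)^{-1}=g^-_{0,\mathbf 0}(q^nz,w).
$$
Hence $M_{\bar0},\dots,M_{\bar n}$ give the term with $E^-$. The relation for $F$ follows because $V_1$ is bar invariant.

For $\gl(2n|1)$, we have $M_0(z)=\no{M_1(z)A_1(q^nz)^{-1}}$, so
$$
\ct{\hat M_0(z)}{\bar\Lambda(w)}=\theta(q^{n-1}s^{-2}z/w)^{-1}=g^-_{0,\mathbf 0}(q^nsz,w).
$$
By the barred versions of the two lemmas, $M_0,M_{\bar1},\dots,M_{\bar n}$ give the term with $F^-$.

The remaining boxes of $\gl(2n|1)$ contribute nothing. Indeed, let $i\ge1$. The box $M_i$ contains only unbarred colors. By \eqref{xi roots}, the contraction of $\hat M_i$ with any term of $F$ is the same as with $\bar\Lambda$, that is, $1$. Likewise $M_{\bar i}$ contains only barred colors, and the contraction of $\hat M_{\bar i}(z)$ with any term of $E(w)$ is
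$$
\ct{\hat M_{\bar i}(z)}{\Lambda(w)}=\ct{A_1(q^nz)^{-1}}{Y_1(w)}\,\ct{A_{\bar1}(q^nsz)^{-1}}{Y_{\bar1}(sw)^{-1}}=1 .
$$
This completes the proof.
\end{proof}

\begin{rem}\label{misprint rem}
Our statements differ from those in the December 2022 arXiv version of \cite{FJM1} in three places.
\begin{enumerate}
\item The coefficient of $T_k$ in $[E,F]$ is printed there as $s_3^{-1}a_{n,k}$. By symmetry it must be opposite to the coefficient $s_3a_{n,k}$ of $\bar T_k$. As a check, for $n=1$ it comes from the single function $-(w-s^{-1}z)/(w-q^2sz)$ and equals $1-s_3^2=-s_3a_{1,0}$.
\item The coefficient of $E^+$ and $F^+$ is printed as $-qa$. The top monomial of $E^+$ comes only from $M_n$ and the vector $\nu$ with $I^-_\nu=\{n\}$, which gives $au_nc_\nu/c_{\mathbf 0}=-qsa=-s_3^{-1}a$.
\item In $F^\pm$, the operator $\Lambda'$ is printed in place of $\bar\Lambda'$.
\end{enumerate}
\end{rem}

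\end{document}
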